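# Counting and bootstrapping distributional change-points of strongly mixing time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a time series made up of an unknown number of strongly mixing regimes. Any feature of the process law may change, and the regimes may depend on one another. Suppose that the mixing coefficients are $O(a(k))$ for a doubling sequence $a$, and that the change-points are at least $\Delta_n$ apart. We show that their number can be estimated consistently if and only if $n\,a(\Delta_n)/\Delta_n\to0$.

To locate a change we resample blocks on both sides of it and join them into a sequence whose change-point is known. The dependence across the change cannot be estimated, so the blocks are drawn from a least favourable coupling. The probability that a reported confidence set misses its change-point is controlled uniformly in the size of the change. For fixed regimes the sets have stochastically bounded size and attain the minimax constant of a statistician who knows both process laws.

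**Keywords:** confidence sets, block bootstrap, strong mixing, multiple change-points, minimax size

**AMS Subject Classification 2020:** 62G09, 62G15, 62C20, 60G10

## 1 Introduction

Inference for change-points is well developed when the observations are independent, or when the change affects a specified parameter such as the mean. Much less is known when the data are serially dependent and nothing is assumed about what changes. This paper treats that case.

Our model is
$$X(i)=Y_j(i),\qquad m_j<i\le m_{j+1},\quad j=0,\dots,q, \tag{1.1}$$
where $0=m_0<\dots<m_{q+1}=n$ and $m_{j+1}-m_j\ge\Delta$ for a known integer $\Delta=\Delta_n\to\infty$. The vector process $(Y_0(i),\dots,Y_q(i))_{i\in\mathbb Z}$ is strictly stationary, and the law $P_j$ of the process $Y_j$ differs from $P_{j-1}$. The change-points together with the joint law of the regimes form a *configuration*. It is unknown, and $q$ may grow with $n$.

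We answer two questions. When can $q$ be estimated? How small can a confidence set for $m_j$ be?

For independent observations, Dümbgen [5] constructed nonparametric bootstrap confidence sets, and Ritov [17] estimated a shrinking change efficiently without knowing the distributions. Cho and Kirch [3] proved the validity of a bootstrap for several mean changes with i.i.d. errors. Hore and Ramdas [7, 8, 9] obtained finite-sample confidence statements for the location and for the number of arbitrary changes. They assume exchangeable segments, which in [7, 9] are also independent of each other. Peng et al. [15] observe that serial dependence destroys the exactness of conformal localization and that block permutations repair it only partly.

For dependent observations, Ben Hariz et al. [1] obtained the optimal rate for one change in the marginal distribution. Madrid Padilla et al. [12] treated several changes in a smooth marginal density under short-range dependence. Chan et al. [2] derived minimax estimators and bootstrap intervals within specified time series models.

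The closest setting to ours is that of Khaleghi and Ryabko [11], who allow arbitrary changes between ergodic and mutually dependent regimes. For known $q$ and spacings of order $n$ they estimate the change-points with error $o(n)$. Error rates and optimality under mixing conditions are left open there. The number $q$ has to be known because ergodicity alone does not permit its estimation (Ryabko [18]).

We find the exact spacing at which $q$ becomes estimable under strong mixing (Theorem 2.1). We also determine the minimax size of a confidence set and attain it without knowing the regimes (Theorems 2.2 and 3.1). To our knowledge, neither the threshold nor the minimax size has been obtained before for model (1.1).

The confidence sets rest on an idea of Hušková and Kirch [10], who treated one shrinking change in the mean. They resample blocks, rebuild a series with a change at a known place, and read off how well that place is recovered. In their model a single error sequence runs through the change, so the residuals show how the two sides depend on each other. In (1.1) this dependence is seen only once. We therefore rebuild the change under every coupling compatible with the data, and we use the rebuilt sequences to choose the procedure as well as to calibrate it.

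For a stationary law $P$ let
$$\alpha_P(k)=\sup\{|P(A\cap B)-P(A)P(B)|:\ A\in\sigma(Y(i),i\le0),\ B\in\sigma(Y(i),i\ge k)\}.$$
We compare these coefficients with a sequence of the following kind.

**($\mathcal A$)** The sequence $a(k)>0$ is nonincreasing and tends to zero, and $a(k)\le2^sa(2k)$ for some $s\ge1$ and all $k\ge1$.

Every strongly mixing law is dominated by such a sequence, for instance by $k^{-1}+\sup_i\alpha_P(i)\min(1,i/k)$. Our procedures do not use $a$, and no moments are assumed.

**Example 1.1.** Let $Y_j(i)=G_j(\epsilon(i),\epsilon(i-1),\dots)$ with one i.i.d. sequence $\epsilon$, and let each $Y_j$ be strongly mixing. This covers level and scale changes in a mixing error sequence. It also covers changes in moving average coefficients that leave the marginal distribution unchanged. Such regimes are in general dependent.

The observations may take values in any standard Borel space. After a Borel embedding we take this space to be $\mathcal X=\{0,1\}^{\mathbb N}$, so that $\mathcal X^{\mathbb Z}$ is compact. A *cylinder* set or function depends on finitely many digits of finitely many coordinates. We write $(\theta^kx)(i)=x(i+k)$. The sequence $\langle y,z\rangle$ equals $y(i)$ for $i\le0$ and $z(i)$ for $i>0$. Total variation distance is denoted by $\|\cdot\|$. Auxiliary random variables are independent of the regimes, and constants $c$ depend only on $a$.

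## 2 Consistency Threshold and Minimax Size

We begin with the number of changes. Put $N=\lfloor\Delta/5\rfloor$ and choose a block length $K\to\infty$ with $K^2\le N/2$. List the cylinder sets that involve only positive coordinates as $B_1,B_2,\dots$, with repetitions if necessary, so that $B_i$ involves only the coordinates $1,\dots,i$. Draw $\omega$ uniformly from $(0,1/2)$ and define
$$T_t=\sum_{i\le K/2}\frac{\omega^i}{K-i+1}\sum_{u=0}^{K-i}1\{\theta^{t+u}X\in B_i\}. \tag{2.1}$$
This is a function of $X(t+1),\dots,X(t+K)$ with values in $[0,1]$.

*Cell* $i$ consists of the observations with indices in $((i-1)N,iN]$. Let $F_i$ be the empirical distribution function of its statistics $T_t$, $(i-1)N\le t\le iN-K$. An index $4\le i\le\lfloor n/N\rfloor-2$ is *flagged* if $\|F_{i-1}-F_{i+1}\|_\infty\ge1/2$.

Select the smallest flagged index, then the smallest one that exceeds it by at least $3$, and so on. Each selected $i$ gives an interval $((i-2)N,(i+1)N)$. These intervals are disjoint. We denote their number by $\widehat q$ and list them in increasing order as $I_1,\dots,I_{\widehat q}$.

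Call a possibly randomized estimator $\widetilde q$ *$a$-consistent* if the following holds for every finite set $\mathcal P$ of laws with $\alpha_P(k)=O(a(k))$: we have $\Pr(\widetilde q=q)\to1$, uniformly over all configurations whose regimes have laws in $\mathcal P$.

**Theorem 2.1.** *Let $a$ satisfy $(\mathcal A)$.*

*a) For every configuration with $\alpha_{P_j}\le a$ for all $j$, there is an event $\Omega$ with $\Pr(\Omega^c)\le c\,n\,a(\Delta)/\Delta$ on which each $I_l$ contains exactly one change-point.*

*b) The estimator $\widehat q$ is $a$-consistent if*
$$n\,a(\Delta_n)/\Delta_n\to0. \tag{2.2}$$

*c) If (2.2) fails, no estimator is $a$-consistent, even for binary observations.*

All proofs are given in Section 5.

**Remark 2.1.** For $a(k)=k^{-\beta}$, $\beta>0$, condition (2.2) reads $\Delta_n/n^{1/(1+\beta)}\to\infty$. For $\Delta_n=\lceil\lambda n\rceil$ it always holds, so one estimator counts the changes between all strongly mixing regimes, however slowly they mix. The bound $\lambda$ cannot be dispensed with: the proof of c) shows that no estimator does this for all $\lambda>0$ at once.

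We turn to the locations. A *joining* of $P$ and $Q$ is the law $\pi$ of a jointly stationary pair $(Y,Z)$ with $Y\sim P$ and $Z\sim Q$. The set of joinings is denoted by $\mathcal J=\mathcal J(P,Q)$. The joining of two neighbouring regimes affects coverage, but it cannot be learned.

**Example 2.1.** Let the $Y(i)$ be i.i.d., equal to $0$ with probability $0.1$ and to $-1$ otherwise. Let $Z$ be either an independent copy of $-Y$, or $Z(i)=-Y(i-1)$. For a change from $Y$ to $Z$ at $m$, the two sample laws differ only in the joint law of $(X(m),X(m+1))$, and no test separates them consistently. The rule that discards $k$ when $X(k)=X(k+1)=0$ misses $m$ with probability $0.01$ in the first case and $0.1$ in the second. Resampling the two regimes independently suggests $0.01$ in both.

Put $W=\langle Y,Z\rangle$. Think of $\varphi(\theta^kW)$ as the probability of retaining the candidate that lies $k$ steps to the right of the change. For $0<\alpha<1$ define
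$$\ell_\alpha(P,Q)=\inf\Big\{\sup_{\pi\in\mathcal J}\sum_{k\in\mathbb Z}\mathrm E_\pi\varphi(\theta^kW):\ \inf_{\pi\in\mathcal J}\mathrm E_\pi\varphi(W)\ge1-\alpha\Big\}, \tag{2.3}$$
where $\varphi:\mathcal X^{\mathbb Z}\to[0,1]$ is measurable. Let $\Pr_{\pi,m}$ and $\mathrm E_{\pi,m}$ refer to the sample $Y(1),\dots,Y(m),Z(m+1),\dots,Z(n)$.

**Theorem 2.2.** *Let $P\ne Q$ be strongly mixing.*

*a) The function $\alpha\mapsto\ell_\alpha(P,Q)$ is finite and continuous on $(0,1)$.*

*b) Let $\Theta_n\subset\{1,\dots,n-1\}$ be intervals with $|\Theta_n|\to\infty$. Let $C_n$ be possibly randomized confidence sets, which may depend on $P$ and $Q$, such that*
$$\liminf_{n\to\infty}\ \inf_{\pi\in\mathcal J}\frac1{|\Theta_n|}\sum_{m\in\Theta_n}\Pr\nolimits_{\pi,m}(m\in C_n)\ge1-\alpha .$$
*Then*
$$\sup_{M}\ \liminf_{n\to\infty}\ \sup_{\pi\in\mathcal J}\frac1{|\Theta_n|}\sum_{m\in\Theta_n}\mathrm E_{\pi,m}\min(|C_n|,M)\ \ge\ \ell_\alpha(P,Q). \tag{2.4}$$

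**Remark 2.2.** The bound applies to each $m_j$ in (1.1), even if all laws and all other change-points are known. Indeed, the remaining regimes may be independent of $(Y_{j-1},Y_j)$, in which case they only supply randomization.

## 3 Bootstrap confidence sets

Besides $K$ we use positive integers $D,R$ and a tolerance $\gamma\in(0,1)$ with
$$2K\le D,\qquad 4^R+7D\le N,\qquad 2^{1-R}\le\gamma. \tag{3.1}$$
For asymptotic statements we require
$$K\to\infty,\qquad K/D\to0,\qquad\gamma\to0,\qquad DK/(R\gamma^2)\to0. \tag{3.2}$$
For large $n$ one may take $R=\lfloor\frac13\log_2N\rfloor$, $K=\lfloor R^{1/5}\rfloor$, $D=K^2$ and $\gamma=K^{-1/2}$. The following steps are carried out for each selected index $i$, with interval $I_l$.

**Step 1: pilot estimator.** Let $\tau$ be the midpoint between the means of $F_{i-2}$ and $F_{i+2}$. Put $h_t=1\{T_t>\tau\}$ if the second mean is the larger one, and $h_t=1\{T_t\le\tau\}$ otherwise.

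Stop and report $C_l=I_l$ if $h_t=1$ for more than a quarter of the statistics of cell $i-2$, or if $h_t=0$ for more than a quarter of those of cell $i+2$. Otherwise let $\widehat m$ be the smallest minimizer of
$$\sum_{t=(i-3)N}^{k-1}\big(h_t-\tfrac12\big),\qquad(i-3)N\le k\le(i+1)N .$$

**Step 2: blocks.** Let the block $\xi_t$ consist of the first $K$ digits of each $X(t+u)$, $-7D<u\le7D$. Blocks lie in a set $\mathcal B$ with $2^{14DK}$ elements. We regard them as elements of $\mathcal X^{\mathbb Z}$ by padding with zeros.

Draw $J$ uniformly from $\{R,\dots,2R-1\}$, put $L=2^J$, and draw $U$ uniformly from $\{1,\dots,L\}$. Let $g$ be the point of the grid $U+L\mathbb Z$ with $g<\widehat m\le g+L$. Let $\widehat p^-$ and $\widehat p^+$ be the empirical laws of $\xi_t$ over $g-L<t\le g$ and over $g+L<t\le g+2L$, respectively.

**Step 3: reconstruction.** For two such empirical laws, let $\Pi(p^-,p^+)$ be the set of laws $\pi^*$ of a pair of blocks $(Y^*,Z^*)\in\mathcal B^2$ with the following properties.

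1. The laws of $Y^*$ and $Z^*$ are within total variation distance $\gamma$ of $p^-$ and $p^+$, respectively.
2. Deleting the first time point of the pair, or deleting its last time point, gives two laws of strings of length $14D-1$ that are within distance $\gamma$ of each other.

This set is compact. It contains $p^-\otimes p^+$, because $2/L\le\gamma$. The bootstrap sequence is $W^*=\langle Y^*,Z^*\rangle$, and its change-point is $0$.

**Step 4: choice of the rule.** Consider functions $\varphi$ with values in $[0,1]$ that depend on the first $K$ digits of the coordinates in $(-5D,5D]$. Among these,
$$\text{minimize}\quad\max_{\pi^*\in\Pi(p^-,p^+)}\sum_{|k|\le2D}\mathrm E_{\pi^*}\varphi(\theta^kW^*)\quad\text{subject to}\quad\min_{\pi^*\in\Pi(p^-,p^+)}\mathrm E_{\pi^*}\varphi(W^*)\ge1-\alpha. \tag{3.3}$$
The feasible set is compact and contains $\varphi\equiv1$, so a minimizer exists. For each $p=(p^-,p^+)$ fix one minimizer $\varphi_p$, and denote the minimum by $v(p)$. With $V$ uniform on $(0,1)$, report
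$$C_l=\{k:\ |k-\widehat m|\le D,\ \ V\le\varphi_{\widehat p}(\theta^kX)\}. \tag{3.4}$$
The variables $\omega$, $(J,U)$ and $V$ are drawn independently.

Our main result is the following.

**Theorem 3.1.** *Let $(\mathcal A)$ and (3.1) hold.*

*a) For every configuration with $\alpha_{P_j}\le a$ for all $j$, and every $1\le j\le q$,*
$$\Pr\big(\Omega\cap\{m_j\in I_l\setminus C_l\text{ for some }l\}\big)\le\alpha+c\Big(\frac KD+a(K)+\frac{DK}{R\gamma^2}\Big),$$
*where $\Omega$ is the event of Theorem 2.1 a).*

*b) Assume also (2.2) and (3.2), and let $\mathcal P$ be a finite set of laws with $\alpha_P(k)=O(a(k))$. Put $|C_j|=\infty$ if $\widehat q\ne q$. Then, for every $M$,*
$$\Pr(\widehat q=q,\ m_j\in C_j)\ge1-\alpha-o(1),$$
$$\mathrm E\min(|C_j|,M)\le\ell_\alpha(P_{j-1},P_j)+o(1),$$
*uniformly over all configurations with laws in $\mathcal P$ and over $1\le j\le q$.*

Part a) imposes no lower bound on the size of the changes. A very small change may go unreported, but the probability of reporting it with a wrong set is controlled. Part b) matches the lower bound (2.4). Thus, whenever the changes can be counted at all, not knowing their number or the laws of the regimes costs nothing in minimax size.

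**Remark 3.1.** For bounded $q$, replacing $\alpha$ by $\alpha/\widehat q$ gives sets of size $O_P(1)$ with simultaneous coverage at least $1-\alpha-o(1)$. For arbitrary $q$, part b) bounds the expected proportion of missed change-points by $\alpha+o(1)$.

**Remark 3.2.** The random length $L$ is what frees Steps 2–4 from any mixing rate. Predicting a window from its predecessor at a random dyadic scale is due to Drucker [4]; see also Qiao and Valiant [14]. The entropy form of the argument, used in Lemma 5.3, appears in Peng's work on online calibration [13].

## 4 Scope of the Results

The results describe what is attainable in large samples, and we report no simulations. The remainder in Theorem 3.1 a) decays at best at a logarithmic rate, so we make no claim about moderate $n$. Problem (3.3) has dimension $n^{o(1)}$ under (3.2).

The size statement concerns fixed laws and does not cover shrinking changes. As is customary in asymptotic minimax theory, the loss is truncated at an arbitrary level $M$. The sets (3.4) are randomized, need not be intervals, and may be empty. Optimality is proved for each change-point separately, not for the simultaneous sets of Remark 3.1.

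Finally, $(\mathcal A)$ excludes sequences $a$ that decay faster than every power. For geometrically mixing regimes, Theorems 2.1 b) and 3.1 apply whenever $\Delta_n\ge n^\varepsilon$ for some $\varepsilon>0$, but we do not identify the threshold for that class.

## 5 Proofs

Strongly mixing processes are ergodic, so Birkhoff's theorem applies to every regime. We also use the maximal ergodic inequality: a stationary sequence $A_i\ge0$ satisfies $\Pr(\sup_kk^{-1}\sum_{i\le k}A_i\ge x)\le\mathrm EA_1/x$.

For Theorem 2.1 we need a deviation bound. Its first part is a simple inequality of Fuk–Nagaev type (compare Rio [16]), which we prove directly.

**Lemma 5.1.** *Let $Y\sim P$ with $\alpha_P\le a$. Let $T_t$ be a fixed real function of $Y(t+1),\dots,Y(t+K)$, with distribution function $F$. Let $\widehat F_l$ be the empirical distribution function of $T_0,\dots,T_{l-1}$. Then*

*a) $\Pr(\|\widehat F_l-F\|_\infty\ge1/8)\le c\,a(l)$ for $l\ge K^2$;*

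*b) $\Pr(\|\widehat F_l-F\|_\infty\ge1/8\text{ for some }l\ge D/2)\le c\,(K/D+a(K))$.*

*The same bounds hold for $T_0,T_{-1},\dots,T_{1-l}$.*

**Proof.** Let $x_i$ be the $i/16$-quantile of $F$, $1\le i\le15$. By monotonicity, a deviation of $1/8$ forces a deviation of at least $1/16$ on one of the $30$ half-lines $(-\infty,x_i]$ and $(-\infty,x_i)$. Fix one of them, and let $f_t$ be the centered indicator that $T_t$ belongs to it.

Let $k\ge K$. The covariances of $(f_t)$ are at most $1/4$ at all lags, and at most $a(k)$ at lags of size $2k$ or more. Hence
$$\mathrm E\Big(\frac1d\sum_{t=0}^{d-1}f_t\Big)^2\le\frac kd+a(k). \tag{5.1}$$

a) By enlarging $c$ we may assume that $l$ is large. From $(\mathcal A)$,
$$a(k)\le(2l/k)^sa(l)\quad(k\le l),\qquad\text{and in particular}\quad l^{-s}\le c\,a(l). \tag{5.2}$$
Put $\nu=\lceil2s\rceil$. Split the $l$ indices into $256\nu$ stretches of length $d=\lfloor l/(256\nu)\rfloor$ and a remainder. Call a stretch bad if the mean of $f_t$ over it exceeds $1/32$ in absolute value. Apply (5.1) with $k=\max(K,\lceil l\,a(l)^{1/(s+1)}\rceil)$. By (5.2), a stretch is bad with probability at most
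$$c\big(l^{-1/2}+a(l)^{1/(s+1)}\big)\le c\,a(l)^{1/(2s)}.$$

If at most $2\nu$ stretches are bad, the overall mean is at most $1/32+1/128+256\nu/l<1/16$ in absolute value. Otherwise there are $\nu$ bad stretches of which no two are adjacent. The observations they involve are separated by at least $d+2-K\ge d/2$ time points. For each of the boundedly many choices of these stretches, repeated use of the mixing inequality bounds the probability by
$$c\,a(l)^{\nu/(2s)}+\nu\,a(\lceil d/2\rceil)\le c\,a(l).$$

b) We may assume $D\ge64$. Let $d=\lfloor D/64\rfloor$, and let $A_1,A_2,\dots$ be the means of $f_t$ over consecutive stretches of length $d$. For $l\ge D/2$,
$$\Big|\frac1l\sum_{t=0}^{l-1}f_t\Big|\le\frac1{32}+\Big(\sup_k\frac1k\sum_{i\le k}A_i^2\Big)^{1/2}.$$
By the maximal inequality and (5.1), the right side reaches $1/16$ with probability at most $1024(K/d+a(K))$.

Neither argument depends on the direction of time. ∎

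**Proof of Theorem 2.1.** a) Condition on $\omega$, and let $F^P$ be the distribution function of (2.1) under a stationary law $P$. Let $\Omega$ be the event that $\|F_i-F^{P_j}\|_\infty<1/8$ whenever cell $i$ lies within segment $j$. Each cell has $N-K+1\ge\max(K^2,\Delta/20)$ statistics, and there are at most $n/N$ cells. Lemma 5.1 a) and (5.2) give $\Pr(\Omega^c)\le c\,n\,a(\Delta)/\Delta$.

If $((i-2)N,(i+1)N)$ contains no change-point, cells $i-1$ and $i+1$ lie in one segment. On $\Omega$ such an index is not flagged. Hence each $I_l$ contains a change-point, and it contains only one because $3N<\Delta$.

b) A multiple of $a$ dominates all laws in $\mathcal P$, so $\Pr(\Omega)\to1$ uniformly. By Birkhoff's theorem and dominated convergence, under $P\in\mathcal P$,
$$T_0\to t_P(\omega):=\sum_{i\ge1}\omega^iP(B_i)\quad\text{in }L^1\text{ as }K\to\infty. \tag{5.3}$$
For $P\ne Q$ the difference $t_P-t_Q$ is a nonzero power series with bounded coefficients. It has finitely many zeros in $(0,1/2)$. Thus $\|F^P-F^Q\|_\infty\to1$ for almost every $\omega$. With probability tending to one, this distance is at least $3/4$ for all distinct $P,Q\in\mathcal P$.

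Suppose that this event and $\Omega$ occur. If $(i-1)N<m_j\le iN$, then cells $i-1$ and $i+1$ lie in segments $j-1$ and $j$, so $i$ is flagged. Therefore one of $i-2,i-1,i$ is selected. By a), its interval contains a change-point. That point is at distance less than $4N$ from $m_j$ and so equals $m_j$. Hence $\widehat q=q$.

c) There are $c_0>0$ and an infinite set $\mathcal N$ such that $\Delta_n/n\le a(\Delta_n)/c_0$ for $n\in\mathcal N$. In particular $\Delta_n/n\to0$ along $\mathcal N$. Suppose that $\widetilde q$ is $a$-consistent. We defeat it one scale at a time, in the manner of [18].

We shall choose $n_1<n_2<\dots$ in $\mathcal N$, and we write $d_j=\Delta_{n_j}$. Let $\epsilon_i(u)$, $i\ge1$, $u\in\mathbb Z$, be independent Bernoulli variables with mean $1/n_i$. For $0\le j\le\infty$ put
$$Y^{(j)}(t)=1\{\epsilon_i(u)=1\text{ for some }i\le j\text{ and some }t-d_i\le u<t\}.$$
For finite $j$ this process is stationary, has a finite range of dependence, and differs in law from the constant process $1$.

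Start from $n_0=d_0=1$. Given $n_1,\dots,n_{j-1}$, choose $n_j$ so large that
$$\frac{d_j}{n_j}\le\frac{d_{j-1}}{2n_{j-1}},\qquad\frac{n_{j-1}+d_j}{n_j}\le2^{-j-3}. \tag{5.4}$$
By consistency we can also require that, at sample size $n_j$, the estimator is correct with probability at least $1/2$ for every configuration built from the laws of $Y^{(j-1)}$ and of the constant $1$.

We check that $Y=Y^{(\infty)}$ has the required mixing rate. Define $Y'$ like $Y$, but with all $\epsilon_i(u)$, $u<0$, replaced by zero. Then $Y'$ is independent of $(Y(t))_{t\le0}$. It agrees with $Y$ at all $t\ge k$, except on an event of probability at most $\sum_{i:d_i>k}d_i/n_i$. If $i_0$ is the first index with $d_{i_0}>k$, the $k$th mixing coefficient of $Y$ is therefore at most
$$2\sum_{i\ge i_0}\frac{d_i}{n_i}\le\frac{4d_{i_0}}{n_{i_0}}\le\frac{4a(d_{i_0})}{c_0}\le\frac{4a(k)}{c_0}. \tag{5.5}$$

The sample $Y(1),\dots,Y(n_j)$ involves only the $\epsilon_i(u)$ with $-d_i<u<n_j$. Among these, consider the event that all variables with $i>j$ vanish, and that exactly one with $i=j$ equals $1$, at a position $u\in[d_j,n_j-2d_j]$. By (5.4) its probability is at least
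$$\frac{n_j-3d_j}{n_j}\Big(1-\frac1{n_j}\Big)^{2n_j}\Big(1-\sum_{i>j}\frac{n_j+d_i}{n_i}\Big)\ge\frac12\cdot\frac1{16}\cdot\frac12 .$$
Given this event and $u$, the sample equals $1$ on $(u,u+d_j]$ and $Y^{(j-1)}$ elsewhere. The conditioning does not affect $Y^{(j-1)}$, so this is an admissible configuration with two changes. Hence $\Pr(\widetilde q=2)\ge1/128$ at every sample size $n_j$, although $Y$ has no change. This contradicts $a$-consistency.

For the last claim of Remark 2.1, take $d_j=\lceil\lambda_jn_j\rceil$, choosing first $\lambda_j$ small and then $n_j$ large. The argument is unchanged, and the left side of (5.5) still tends to zero as $k\to\infty$. ∎

For Theorem 2.2 we need a device that confines any rule to a neighbourhood of the change. Fix strongly mixing $P\ne Q$. Choose a cylinder set $B$, involving the coordinates $1,\dots,b$, with $P(B)<Q(B)$. Put $f=1_B-(P(B)+Q(B))/2$. Define a walk on $\mathbb Z$ by $S_x(0)=0$ and $S_x(t+1)-S_x(t)=f(\theta^tx)$.

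For $d\ge b$ and $w\le\infty$ let
$$E_{d,w}=\Big\{x:\ S_x(u)>\min_{|t|\le d}S_x(t)\ \text{ whenever }d<|u|\le w\Big\}$$
and
$$e_{d,w}(y,z)=1\Big\{\sum_{t=-l}^{-b}f(\theta^ty)\ge0\text{ for some }l\in[d,w]\Big\}+1\Big\{\sum_{t=0}^{l-1}f(\theta^tz)\le0\text{ for some }l\in[d,w]\Big\}.$$
The number $\rho(d)=\mathrm E_\pi e_{d,\infty}(Y,Z)$ does not depend on the joining. By Birkhoff's theorem, $\rho(d)\to0$ as $d\to\infty$.

**Lemma 5.2.** *Let $x=\langle y,z\rangle$, $d,d'\ge b$ and $w\ge2\kappa+d$, where $\kappa=w=\infty$ is allowed. For $0\le\varphi\le1$ put $\varphi^\circ=\varphi1_{E_{d,w}}$. Then*
$$\varphi^\circ(x)\ge\varphi(x)-e_{d,w}(y,z), \tag{5.6}$$
$$\sum_{|k|\le\kappa}\varphi^\circ(\theta^kx)\le2d+1, \tag{5.7}$$
$$\sum_{|k|\le\kappa}\varphi^\circ(\theta^kx)\le\sum_{|k|\le d+d'}\varphi(\theta^kx)+(2d+1)\,e_{d',w}(y,z). \tag{5.8}$$

**Proof.** The increments of $S=S_x$ involve only $y$ for $t\le-b$ and only $z$ for $t\ge0$. So $e_{d',w}(y,z)=0$ implies
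$$S(u)>S(0)\quad(d'\le u\le w),\qquad S(u)>S(1-b)\quad(-w\le u\le-d'). \tag{5.9}$$
Both $0$ and $1-b$ lie in $[-d,d]$. Taking $d'=d$ gives (5.6).

Next, $\theta^kx\in E_{d,w}$ means that the minimum of $S$ over $[k-d,k+d]$ is smaller than all its values on the rest of $[k-w,k+w]$. Suppose that this holds for $k,k'\in[-\kappa,\kappa]$ with $|k-k'|>2d$. The two short intervals are disjoint, and each lies in the long interval of the other. Each minimum is then smaller than the other, which is impossible. This proves (5.7).

By (5.7), it suffices to prove (5.8) when (5.9) holds. If $d+d'<k\le\kappa$, then $S>S(0)$ on $[k-d,k+d]$, while the distance from $k$ to $0$ lies in $(d,w]$. Hence $\theta^kx\notin E_{d,w}$. For $-\kappa\le k<-d-d'$ use the point $1-b$ in place of $0$. ∎

**Proof of Theorem 2.2.** a) Choose $d$ with $\rho(d)\le\alpha$. By (5.6) and (5.7), the rule $1_{E_{d,\infty}}$ shows that $\ell_\alpha\le2d+1$. Convex combinations of rules show that $\ell_\alpha$ is convex in $\alpha$. It is therefore continuous.

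b) We use an averaging argument of Hunt–Stein type. Let $\lambda$ be the left side of (2.4), which we may assume finite. Fix a small $\eta>0$ and $M\ge(\lambda+\eta)/\eta$. Choose $d,d'$ with $\rho(d)\le\eta$ and $(2d+1)\rho(d')\le\eta$, and put $r=d+d'$.

Choose $n$ such that $r(r+1)\le\eta|\Theta_n|$ and such that, for all $\pi$, the average coverage is at least $1-\alpha-\eta$ and the average truncated size is at most $\lambda+\eta$. Let $C'=C_n$ if $|C_n|\le M$, and $C'=\emptyset$ otherwise. The average expected size of $C'$ is at most $\lambda+\eta$. By Markov's inequality its average coverage is at least $1-\alpha-2\eta$.

Let $\chi_k$ be the probability that $k\in C'$, as a function of the sample, and put
$$\varphi(x)=\frac1{|\Theta_n|}\sum_{k\in\Theta_n}\chi_k\big(x(1-k),\dots,x(n-k)\big).$$
For $x=\theta^jW$ and $k-j\in\Theta_n$, the argument of $\chi_k$ has the law $\Pr_{\pi,k-j}$, by joint stationarity. At most $|j|$ indices $k\in\Theta_n$ have $k-j\notin\Theta_n$. Hence, for every $\pi$,
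$$\mathrm E_\pi\varphi(W)\ge1-\alpha-2\eta,\qquad\sum_{|j|\le r}\mathrm E_\pi\varphi(\theta^jW)\le\lambda+\eta+\frac{r(r+1)}{|\Theta_n|}\le\lambda+2\eta .$$
Lemma 5.2 with $\kappa=w=\infty$ now gives $\ell_{\alpha+3\eta}\le\lambda+3\eta$. Let $\eta\to0$ and use a). ∎

Two more lemmas prepare the proof of Theorem 3.1. Fix a change-point $m=m_j$. Write $(Y,Z)=(Y_{j-1},Y_j)$ and $(P,Q)=(P_{j-1},P_j)$, and let $\xi_t^Y,\xi_t^Z$ be the blocks formed from $Y$ and $Z$.

Let $\widetilde g$ be the grid point with $\widetilde g<m\le\widetilde g+L$. Let $\widetilde p^-$ be the empirical law of $\xi^Y_t$ over $(\widetilde g-L,\widetilde g]$, and let $\widetilde p^+$ be that of $\xi_t^Z$ over $(\widetilde g+L,\widetilde g+2L]$. Put $\widetilde p=(\widetilde p^-,\widetilde p^+)$ and $\widetilde W=\langle\xi_m^Y,\xi_m^Z\rangle$.

The first lemma compares the true change with the reconstructed one. It uses only joint stationarity.

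**Lemma 5.3.** *For every function $H$ with values in $[0,1]$,*
$$\mathrm EH(\widetilde p,\widetilde W)\le\mathrm E\max_{\pi^*\in\Pi(\widetilde p)}\mathrm E_{\pi^*}H(\widetilde p,W^*)+\frac{40DK}{R\gamma^2}.$$

**Proof.** Given $J$, the offset $u=m-\widetilde g$ is uniform on $\{1,\dots,L\}$ and independent of $(Y,Z)$. Shift both processes by $\widetilde g$. By joint stationarity we may then assume that $\widetilde p^-$ and $\widetilde p^+$ are taken over $(-L,0]$ and $(L,2L]$, and that $\widetilde W=\langle\xi_u^Y,\xi_u^Z\rangle$, with $u$ still independent of $(Y,Z)$ given $J$.

Condition on $J$, $Y$ and $Z$. Now $\widetilde p$ is fixed, and $(\xi_u^Y,\xi_u^Z)$ has the empirical law $\pi_0$ of the pairs of blocks over $(0,L]$. This law has property 2 of Step 3, with $1/L$ in place of $\gamma$. Let $p_0^-,p_0^+$ be its marginals. Then $\pi_0\in\Pi(\widetilde p)$ unless $\|p_0^--\widetilde p^-\|>\gamma$ or $\|p_0^+-\widetilde p^+\|>\gamma$. It remains to bound the probabilities of these two events.

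Let $\mathrm{Ent}$ denote Shannon entropy. For laws $p,p'$ on $\mathcal B$ with mean $\bar p$, Pinsker's inequality $\mathrm{KL}(p,\bar p)\ge2\|p-\bar p\|^2$ gives
$$\mathrm{Ent}(\bar p)-\tfrac12\mathrm{Ent}(p)-\tfrac12\mathrm{Ent}(p')=\tfrac12\mathrm{KL}(p,\bar p)+\tfrac12\mathrm{KL}(p',\bar p)\ge\tfrac12\|p-p'\|^2 .$$
Let $\mathcal E_i\in[0,\log|\mathcal B|]$ be the expected entropy of the empirical law of $2^i$ consecutive blocks of $Y$. The mean of $\widetilde p^-$ and $p_0^-$ is the empirical law over $(-L,L]$. Averaging over $J$, we obtain
$$\mathrm E\|p_0^--\widetilde p^-\|^2\le\frac2R\sum_{i=R}^{2R-1}(\mathcal E_{i+1}-\mathcal E_i)\le\frac{2\log|\mathcal B|}R\le\frac{20DK}R .$$
The same bound holds for $Z$. Markov's inequality completes the proof. ∎

**Lemma 5.4.** *Let $P\neq Q$ be strongly mixing and let (3.2) hold. For every $\varepsilon>0$ we have $\Pr(v(\widetilde p)>\ell_\alpha(P,Q)+\varepsilon)\to0$, uniformly in $m$ and in the joining.*

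**Proof.** Fix $0<\eta<\alpha/3$ and put $\lambda=\ell_{\alpha-3\eta}+\eta$. By (2.3) there is a rule $\varphi$ such that, for all $\pi\in\mathcal J$,
$$\mathrm E_\pi\varphi(W)\ge1-\alpha+3\eta,\qquad\sum_k\mathrm E_\pi\varphi(\theta^kW)\le\lambda .$$
Choose $d,d'$ with $\rho(d)<\eta$ and $(2d+1)\rho(d')<\eta$, and put $r=d+d'$.

*Reduction to a cylinder function.* The set $\mathcal J$ is convex and weakly compact. So is
$$\mathcal M=\{(t\pi,(1-t)\pi'):\ 0\le t\le1,\ \pi,\pi'\in\mathcal J\}.$$
For $(\mu,\mu')\in\mathcal M$ put
$$\Gamma(\psi;\mu,\mu')=\int\big(1-\alpha+3\eta-\psi(W)\big)\,d\mu+\int\Big(\sum_{|k|\le r}\psi(\theta^kW)-\lambda\Big)\,d\mu' .$$
Let $\psi$ range over the convex set of cylinder functions with values in $[0,1]$. Then $\Gamma$ is affine in $\psi$, and affine and continuous in $(\mu,\mu')$.

We have $\Gamma(\varphi;\mu,\mu')\le0$. Cylinder functions approximate $\varphi$ in $L^1$ of any finite measure. Applying this to the sum of the image of $\mu$ under $W$ and the images of $\mu'$ under $\theta^kW$, $|k|\le r$, gives $\inf_\psi\Gamma(\psi;\mu,\mu')\le0$ at every point of $\mathcal M$.

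By the minimax theorem [6], infimum and maximum may be interchanged for a function that is affine in each of two variables ranging over convex sets, and continuous in the maximizing variable, which ranges over a compact set. Hence some cylinder function $\psi$ has $\max_{\mathcal M}\Gamma<\eta$. Taking $t=1$ and $t=0$ gives, for all $\pi\in\mathcal J$,
$$\mathrm E_\pi\psi(W)>1-\alpha+2\eta,\qquad\sum_{|k|\le r}\mathrm E_\pi\psi(\theta^kW)<\lambda+\eta. \tag{5.10}$$

*Passage to the bootstrap laws.* We claim that there is a weak neighbourhood $\mathcal U$ of $(P,Q)$ such that, for large $n$, (5.10) holds for every $\pi^*\in\Pi(p)$ with $p\in\mathcal U$.

If not, then along a subsequence there are $p_n\to(P,Q)$ and $\pi_n^*\in\Pi(p_n)$ that violate (5.10). By compactness the $\pi_n^*$ have a weak limit point $\pi$. Since $K,D\to\infty$ and $\gamma\to0$, property 1 of Step 3 shows that $\pi$ has marginals $P$ and $Q$. Property 2 shows that $\pi$ gives each cylinder function of the pair and its shift the same integral. Thus $\pi\in\mathcal J$. As $\psi$ is continuous, $\pi$ also violates (5.10), which is a contradiction.

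Because $L\ge2^R\to\infty$, the ergodic theorem gives $\Pr(\widetilde p\in\mathcal U)\to1$.

*Localization.* Put $\kappa=2D$, $w=4D+d$ and $\psi^\circ=\psi1_{E_{d,w}}$. For large $n$ this function involves only the digits and coordinates allowed in Step 4. Moreover, $e_{d,w}$ and $e_{d',w}$ are then functions of the pair of blocks.

Each of the two indicators in $e_{d,w}$ involves one block only. By property 1, its expectation under any $\pi^*\in\Pi(\widetilde p)$ exceeds its mean under $\widetilde p^-$ or $\widetilde p^+$ by at most $\gamma$. That mean is at most the average, over $L$ consecutive shifts of $Y$ or $Z$, of the corresponding indicator with $w=\infty$. The same applies to $d'$. By the ergodic theorem, with probability tending to one,
$$\mathrm E_{\pi^*}e_{d,w}\le\eta\quad\text{and}\quad(2d+1)\,\mathrm E_{\pi^*}e_{d',w}\le\eta\qquad\text{for all }\pi^*\in\Pi(\widetilde p).$$

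Suppose that this holds and that $\widetilde p\in\mathcal U$. By (5.6) and (5.10), $\psi^\circ$ is feasible in (3.3). By (5.8) and (5.10),
$$v(\widetilde p)\le\lambda+2\eta=\ell_{\alpha-3\eta}+3\eta .$$
Every application of the ergodic theorem concerned $Y$ alone or $Z$ alone, so the convergence is uniform in $m$ and in the joining. Theorem 2.2 a) allows us to let $\eta\to0$. ∎

**Proof of Theorem 3.1.** a) Suppose that $\Omega$ occurs and that $m=m_j$ lies in the interval $I_l$ of the selected index $i$. Then cells $i-2$ and $i+2$ lie in segments $j-1$ and $j$, and Step 1 involves no other segment. If Step 1 stops, then $m\in C_l$. Assume that it does not stop.

By the definition of $\Omega$, the half-line of values of $T_t$ on which $h_t=1$ has probability less than $3/8$ under $F^P$. Its complement has probability less than $3/8$ under $F^Q$.

If $\widehat m>m+D$, compare $\widehat m$ with the candidate $m$. At least half of the $h_t$ with $m\le t<\widehat m$ must be $0$, and these are computed from $Z$. If $\widehat m<m-D$, compare $\widehat m$ with $m-K+1$. At least half of the $h_t$ with $\widehat m\le t\le m-K$ must be $1$. These are computed from $Y$, and there are at least $D/2$ of them.

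In either case the event of Lemma 5.1 b) occurs, for the statistics of $Z$ read forwards from $m$ or for those of $Y$ read backwards from $m-K$. These two events do not depend on $i$ or $\tau$. Conditioning on $\omega$, we conclude that the case $|\widehat m-m|>D$ has probability at most $c(K/D+a(K))$.

Next let $G=\{7D\le m-\widetilde g\le L-7D\}$. Then
$$\Pr(G^c)\le\frac{14D}{2^R}\le\frac{14DK}{R\gamma^2}.$$
Suppose that $G$ occurs and that $|\widehat m-m|\le D$. Then $g=\widetilde g$. By (3.1), the blocks of Step 2 lie entirely in segments $j-1$ and $j$, respectively, so $\widehat p=\widetilde p$. Therefore
$$C_l=\{m+k:\ |m+k-\widehat m|\le D,\ \ V\le\varphi_{\widetilde p}(\theta^k\widetilde W)\}, \tag{5.11}$$
where only $|k|\le2D$ can occur. In particular $m\notin C_l$ implies $V>\varphi_{\widetilde p}(\widetilde W)$.

Apply Lemma 5.3 with $H(p,x)=1-\varphi_p(x)$. By the constraint in (3.3), the last event has probability at most $\alpha+40DK/(R\gamma^2)$. Adding the three bounds proves a).

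b) Replace $a$ by a multiple that dominates all laws in $\mathcal P$. By Theorem 2.1, the event $\Omega\cap\{\widehat q=q\}$ has probability tending to one. On it $m_j\in I_j$ for all $j$. The coverage statement now follows from a).

We show next that Step 1 stops for $I_j$ with vanishing probability. At most three indices $i$ satisfy $m\in((i-2)N,(i+1)N)$. Fix one of them, and fix $\omega$ with $t_P(\omega)\ne t_Q(\omega)$. By (5.3), the means of $F_{i-2}$ and $F_{i+2}$ converge in probability to $t_P$ and $t_Q$. The proportions of statistics in these cells that lie farther than $|t_P-t_Q|/4$ from the respective limit tend to zero in probability. Hence the probability of stopping tends to zero, with bounds that depend only on $P$, $Q$ and $\omega$. Dominated convergence removes the conditioning on $\omega$.

Together with the proof of a), this shows that (5.11) describes $C_j$ with probability tending to one. Put
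$$H(p,x)=\min\Big(1,\ \frac1M\sum_{|k|\le2D}\varphi_p(\theta^kx)\Big).$$
Jensen's inequality with respect to $V$, then Lemma 5.3, then Jensen's inequality under $\pi^*$ give
$$\mathrm E\min(|C_j|,M)\le M\,\mathrm EH(\widetilde p,\widetilde W)+o(1)\le\mathrm E\min(M,v(\widetilde p))+o(1).$$
By Lemma 5.4 the right side is at most $\ell_\alpha(P,Q)+o(1)$. All remainders are uniform, because $(P,Q)$ ranges over a finite set. ∎
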